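\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\RCAo{\mathsf{RCA}_0}
\def\WKLo{\mathsf{WKL}_0}
\def\ACAo{\mathsf{ACA}_0}
\def\RT{\mathsf{RT}}
\def\CS{\mathsf{CS}}
\def\MT{\mathsf{MT}}
\def\BR{\mathsf{BR}}
\def\FS{\mathsf{FS}}
\def\FD{\mathsf{FD}}
\def\HJ{\mathsf{HJ}}
\def\IB{\mathsf{IB}}
\def\N{\mathbb{N}}
\def\K{\mathbf{K}}
\def\Forb{\mathrm{Forb}}
\def\Cod{\mathrm{Cod}}
\def\wt{\mathrm{wt}}
\def\uh{{\upharpoonright}}

\begin{document}

\title{Big Ramsey Degrees and $I\Sigma_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beyond dimension two, the sharp forms of the infinite partition theorems imply $\ACAo$. We consider the forms which ask only for a bound on the number of colors that remain. These include the finiteness of the big Ramsey degrees of the rationals, the Rado graph, the Henson graphs and the random hypergraphs, and the corresponding forms of the theorems of Ramsey, Milliken and Carlson--Simpson. They imply the free set, thin set and rainbow Ramsey theorems.

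We show that all of these statements, taken together and in all dimensions, are $\Pi^1_1$-conservative over $B\Sigma^0_2+\neg I\Sigma^0_2$. In particular they do not imply $I\Sigma^0_2$, and they are $\Pi^0_2$-conservative over primitive recursive arithmetic. Nevertheless, no $I\Sigma_m$ proves all of their first-order consequences.
\end{abstract}

\maketitle

\section{Introduction}

The first-order strength of Ramsey's theorem for pairs is by now well understood. With arbitrarily many colors it is $B\Sigma^0_3$ \cite{Hirst,SY}. With two colors, the theorem is $\tilde\Pi^0_3$-conservative over $\RCAo$ \cite{PY} and $\tilde\Pi^0_4$-conservative over $B\Sigma^0_2$ \cite{LPY}, and Hwang has recently improved the latter to $\Pi^1_1$-conservation (see \cite{Patey}). Here a $\tilde\Pi^0_m$ sentence is a $\Pi^0_m$ formula preceded by universal set quantifiers. Towsner and Yokoyama \cite{TY} located the difference between the two cases. The Erd\H{o}s--Moser half of the theorem does not imply $I\Sigma^0_2$, however many colors there are. The induction is spent in the other half, which reduces the colors to one.

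In this paper we show that something similar holds in every dimension, and for much of structural Ramsey theory. If a partition theorem asks only that the number of remaining colors be bounded independently of the original number, then, in all the cases below, it does not imply $I\Sigma^0_2$.

The sharp forms of these theorems are strong. Ramsey's theorem for triples implies $\ACAo$ \cite{Jockusch}. Dobrinen's theorem on the Henson graphs is provable in $\ACAo$ \cite{CDT}, and with the exact degrees it implies $\ACAo$ \cite{CDM}. Wang \cite{Wang} showed that the free set theorem, and Ramsey's theorem with enough colors allowed to remain, do not imply $\ACAo$, but his argument concerns $\omega$-models and gives no first-order bound. The conservation results we know of in the literature stop at dimension two. The closest are those of Patey \cite{Patey}, that the Carlson--Simpson theorem for words without parameters is $\Pi^1_1$-conservative over $B\Sigma^0_2$, and of Le Hou\'erou and Patey \cite{LP}, that the case of one parameter and two colors is $\tilde\Pi^0_4$-conservative over $B\Sigma^0_2$.

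We first fix the statements.

\begin{definition}
$\RT^n_{k,\ell}$ holds if every $c:[\N]^n\to k$ takes at most $\ell$ values on $[H]^n$ for some infinite $H$.

$\FS^n$ holds if for every $f:[\N]^n\to\N$ there is an infinite $H$ such that $f(\bar x)\notin H\setminus\bar x$ for all $\bar x\in[H]^n$.
\end{definition}

\begin{definition}
Let $A$ be a nonempty finite alphabet. For $n\le\infty$, an \emph{$n$-parameter word} is a word over $A\cup\{\lambda_j\mid j<n\}$ in which every $\lambda_j$ occurs, the first occurrences coming in order. It is finite when $n$ is. We write $W(u)$ for the result of cutting $W$ just before the first $\lambda_{|u|}$ and replacing each $\lambda_j$ by the $j$-th symbol of $u$.

$\CS^n_{k,\ell}(A)$ holds if for every $k$-coloring of the $n$-parameter words there is an $\infty$-parameter word $W$ such that the words $W(u)$, with $u$ an $n$-parameter word, receive at most $\ell$ colors.

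$\MT^n_{k,\ell}(A)$ holds if every $k$-coloring of the strong subtrees of $A^{<\N}$ of height $n$ takes at most $\ell$ values inside some infinite strong subtree.
\end{definition}

With $\ell=1$ these are the theorems of Carlson and Simpson \cite{CS} and of Milliken \cite{Milliken}.

\begin{definition}
For a structure $\K$ on $\N$, $\BR^n_{k,\ell}(\K)$ holds if for every $c:[\N]^n\to k$ there is an embedding $h:\K\to\K$ such that $c(h[V])$ takes at most $\ell$ values as $V$ ranges over $[\N]^n$.

Let $d\ge2$, and fix a finite relational language with arities between $1$ and $d$. A nonempty finite structure is \emph{$d$-complete} if every set of between $2$ and $d$ vertices is contained in a tuple of some relation. If $\mathcal F$ is a finite set of $d$-complete structures, $\Forb(\mathcal F)$ is the class of finite structures in which no member of $\mathcal F$ embeds. It is closed under free amalgamation. We always assume that it has a nonempty member, and we write $\K_{\mathcal F}$ for its Fra\"iss\'e limit.
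\end{definition}

The sentence $\forall n\exists\ell\forall k\,\BR^n_{k,\ell}(\K)$ says that $\K$ has finite big Ramsey degrees. This was proved by Laver for $(\mathbb Q,<)$ (see \cite{Devlin}), by Sauer for the Rado graph \cite{Sauer}, by Dobrinen for the Henson graphs \cite{Dobrinen}, by Zucker for all $\K_{\mathcal F}$ with $d=2$ \cite{Zucker}, and in \cite{BCRHKK} for the random hypergraphs. Our arguments do not depend on its truth in the remaining cases.

\begin{definition}
$\FD$ (``finite degrees'') is the conjunction of the following. All quantifiers, including those over $n$, $A$ and $\mathcal F$, are internal.
\begin{enumerate}
\item $\forall n\exists\ell\forall k\,\RT^n_{k,\ell}$.
\item The free set, thin set and rainbow Ramsey theorems for all exponents.
\item $\forall n\exists\ell\forall A\forall k\,\CS^n_{k,\ell}(A)$ and $\forall A\forall n\exists\ell\forall k\,\MT^n_{k,\ell}(A)$.
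\item $(\mathbb Q,<)$ and every $\K_{\mathcal F}$ have finite big Ramsey degrees.
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
$\WKLo+\FD+B\Sigma^0_2+\neg I\Sigma^0_2$ is a $\Pi^1_1$-conservative extension of $\RCAo+B\Sigma^0_2+\neg I\Sigma^0_2$.
\end{theorem}

This yields conservation over true theories as well. Let $\IB$ be the scheme $I\Sigma^0_m\rightarrow B\Sigma^0_{m+1}$ for $m\ge1$. Its first-order form goes back to Kaye (see \cite{Kaye,KKY}).

\begin{cor}\label{cor:main}
\begin{enumerate}
\item $\WKLo+\FD+\IB$ is $\Pi^1_1$-conservative over $\RCAo+\IB$.
\item $\WKLo+\FD+B\Sigma^0_2$ is $\tilde\Pi^0_4$-conservative over $\RCAo+B\Sigma^0_2$, and hence $\tilde\Pi^0_3$-conservative over $\RCAo$ and $\Pi^0_2$-conservative over $\mathsf{PRA}$.
\end{enumerate}
\end{cor}

One can neither drop $\neg I\Sigma^0_2$ from the theorem nor improve $\tilde\Pi^0_4$ in the corollary.

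\begin{theorem}\label{thm:lower}
For each $m\ge1$, $\RCAo+\FS^{m+2}$ has a first-order consequence which is not provable in $I\Sigma_m$. When $m=2$ it may be taken to be $\Pi_5$.
\end{theorem}

So the first-order part of $\RCAo+\FD$, and already that of $\RCAo+\forall n\,\FS^n$, is a subtheory of $\mathsf{PA}$ which does not contain $I\Sigma_2$ and is contained in no $I\Sigma_m$. Unlike that of $\RT^2_2$, it is not a level of the induction hierarchy, and it is not finitely axiomatizable.

The bounds $\ell$ in our models of $\FD$ are nonstandard. This cannot be avoided, because Miyata and Yokoyama \cite{MY} showed that $\forall k\,\RT^n_{k,\ell}$ implies $B\Sigma^0_{n+1}$ whenever $\ell$ is standard. Standard bounds become available if $k$ is also standard.

\begin{theorem}\label{thm:finitary}
Let $\mathsf P$ range over $\RT$, $\CS(A)$, $\MT(A)$, $\BR(\mathbb Q)$ and $\BR(\K_{\mathcal F})$, with $A$ and $\mathcal F$ standard. There are $\ell(\mathsf P,n)\in\omega$, computable from $\mathsf P$ and $n$, such that
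\[\WKLo+\RT^2_2+\{\mathsf P^n_{k,\ell(\mathsf P,n)}\mid \mathsf P\text{ as above},\ 1\le n,k\in\omega\}\]
is $\tilde\Pi^0_4$-conservative over $\RCAo+B\Sigma^0_2$.
\end{theorem}

We refer to \cite{HP} for fragments of arithmetic. We use without further comment that $I\Sigma_1$ proves the finite Ramsey theorem and, by Shelah's argument \cite{Shelah}, the Hales--Jewett theorem, both with primitive recursive bounds.

\section{Implication}

In this section we derive $\FD$ from a single abstract principle, and then prove Theorem \ref{thm:lower}.

\subsection{Systems}

\begin{definition}
A \emph{system} $\mathcal S$ consists of functions giving:
\begin{itemize}
\item for each $x$, a nonempty finite set $S_x$ of \emph{states} of \emph{level} $x$;
\item for each $x<y$, a finite set of \emph{moves} from $x$ to $y$;
\item for each move $\mu$ from $x$ to $y$ and each $p\in S_x$, a nonempty set $\mu^0(p)\subseteq S_y$ of \emph{ordinary successors} and a \emph{special successor} $\mu^+(p)\in S_y$;
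\item numbers $g(x,k)>x$ such that, whenever $y\ge g(x,k)$ and $f:S_y\to k$, there is a move $\mu$ from $x$ to $y$ with $f$ constant on $\mu^0(p)$ for each $p\in S_x$.
\end{itemize}
Finite sets are given by their codes, and states and moves determine their levels.

A \emph{$k$-coloring of $\mathcal S$} is a map $\chi:\bigcup_xS_x\to k$ such that $\chi(s)=\chi(p)$ whenever $s$ is an ordinary successor of $p$.
\end{definition}

\begin{definition}
A \emph{block} from $x$ to $y$ is a sequence of moves $\mu_0,\dots,\mu_{m-1}$, each declared \emph{active} or \emph{passive}, where $\mu_i$ goes from $x_i$ to $x_{i+1}$, $x_0=x$ and $x_m=y$. Infinite blocks are defined likewise. Concatenation is written $\rho\tau$.

A \emph{run} through the block starts from a state of level $x$ and takes one step for each move. The step goes to an ordinary successor or, if the move is active, it may instead be a \emph{special step}, going to the special successor. The \emph{trace} of the run is the set of moves at which it takes a special step.

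An \emph{$(n,\ell)$-solution} to $\chi$ is an infinite block from level $0$, with infinitely many active moves, such that for each $p\in S_0$ the states on runs from $p$ through its initial segments with at most $n$ special steps receive at most $\ell$ colors.

$\HJ^n_{k,\ell}(\mathcal S)$ holds if every $k$-coloring of $\mathcal S$ has an $(n,\ell)$-solution. $\HJ$ is the sentence $\forall n\exists\ell\forall\mathcal S\forall k\,\HJ^n_{k,\ell}(\mathcal S)$.
\end{definition}

We use $\HJ$ only as a tool, and we do not claim that it is true in the standard model.

\begin{theorem}[$\RCAo$]\label{thm:implication}
$\HJ$ implies $\FD$. Moreover, for each $\mathsf P$ among $\RT$, $\CS(A)$, $\MT(A)$, $\BR(\mathbb Q)$, $\BR(\K_{\mathcal F})$ and each $n$, there are a system $\mathcal S$ and numbers $n',q$, and for each $k$ a number $k'$, all primitive recursive in the data, such that for every $\ell$, $\HJ^{n'}_{k',\ell}(\mathcal S)$ implies $\mathsf P^n_{k,q\ell}$.
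\end{theorem}

The proof occupies the next two subsections, in which we work in $\RCAo$.

\subsection{Parameter Words}

\begin{lemma}\label{lem:cs}
For each $A$ there is a system $\mathcal S_A$ such that $\HJ^{n+1}_{k,\ell}(\mathcal S_A)$ implies $\CS^n_{k,\ell}(A)$.
\end{lemma}
\begin{proof}
The states of level $x$ are the parameter words of length $x$. A move from $x$ to $y$ is a word $w$ of length $y-x$ over $A\sqcup[0,x)\sqcup\{*\}$ in which $*$ occurs. For $p\in S_x$ and a symbol $e$, let $p^w[e]$ be $p$ followed by $w$, with each $t<x$ replaced by the $t$-th symbol of $p$ and $*$ replaced by $e$. The ordinary successors of $p$ are the $p^w[e]$ where $e$ is a letter or a parameter occurring in $p$. The special successor is obtained when $e$ is the first unused parameter.

Given $f:S_y\to k$, color each $w\in(A\sqcup[0,x))^{y-x}$ by $(f(p^w))_{p\in S_x}$. If $y$ is large enough, the Hales--Jewett theorem gives a monochromatic line, which is the required move. This defines $g$.

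Let $c$ color the $n$-parameter words. If $\lambda_n$ occurs in $s$, let $\chi(s)$ be the color of the part of $s$ before the first $\lambda_n$, and otherwise let $\chi(s)=0$. Ordinary steps introduce no parameters, so $\chi$ is a coloring of $\mathcal S_A$. Take an $(n+1,\ell)$-solution and fix $a\in A$. Build $W$ from the empty word by using a new parameter at each active move and $a$ at each passive move.

Let $u$ be an $n$-parameter word. Consider the run which uses $a$ at passive moves, the successive symbols of $u$ at the first $|u|$ active moves, and $\lambda_n$ at the next active move. It has $n+1$ special steps. By induction its states are the corresponding substitution instances of initial segments of $W$, so its last state has color $c(W(u))$.
\end{proof}

Since the bound in $\HJ$ does not depend on the system, $\HJ$ gives $\forall n\exists\ell\forall A\forall k\,\CS^n_{k,\ell}(A)$. For a parameter word $u$, let $\bar x_u$ be the set of positions at which its parameters first occur. Coloring $u$ by $c(\bar x_u)$ shows that $\CS^n_{k,\ell}(\{0\})$ implies $\RT^n_{k,\ell}$.

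\begin{lemma}
Suppose $\forall A\forall k\,\CS^n_{k,\ell}(A)$. Then for every $m$ and $f:[\N]^n\to[\N]^{\le m}$ there is an infinite $H$ with $f(\bar x)\cap H\subseteq\bar x$ for all $\bar x\in[H]^n$.
\end{lemma}
\begin{proof}
Let $|A|=m\ell+1$. Color $u$ by the set of letters which appear in $u$ at positions in $f(\bar x_u)$. Take a solution $W$, and let $H=\bar x_W$. Suppose $\bar x\in[H]^n$ and $z\in(f(\bar x)\cap H)\setminus\bar x$. For any $e\in A$, we may substitute $\lambda_0,\dots,\lambda_{n-1}$ for the parameters of $W$ first occurring in $\bar x$, substitute $e$ for the others, and cut beyond $\bar x$ and $z$. The color of the resulting word contains $e$. So $\ell$ sets of size at most $m$ cover $A$, which is impossible.
\end{proof}

The case $m=1$ gives $\FS^n$. If $H$ is free, then $H\setminus\{\min H\}$ omits the value $\min H$, which gives the thin set theorem. For the rainbow Ramsey theorem we argue as in \cite{Wang}. If each color is used boundedly often, let $f(\bar x)$ be the union of the sets which have the same color as $\bar x$ and a smaller code. Then the coloring is injective on $[H]^n$.

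The next lemma is a form of the envelope argument of Hubi\v cka \cite{Hubicka}.

\begin{lemma}
Let $e=(|A|+1)^m$ and $\Sigma=(A^{<e})^m$, and suppose $\CS^e_{k^{|\Sigma|},\ell}(A)$. Then for every $c:(A^{<\N})^m\to k$ there is a $W$ such that $c$ takes at most $|\Sigma|\ell$ values on tuples from $\{W(v)\mid v\in A^{<\N}\}$.
\end{lemma}
\begin{proof}
Color each $e$-parameter word $u$ by $(c(u(\sigma_1),\dots,u(\sigma_m)))_{\bar\sigma\in\Sigma}$, and take a solution $W$. Since $W(u(\sigma))=W(u)(\sigma)$, it suffices to write any $v_1,\dots,v_m$ as $u(\sigma_1),\dots,u(\sigma_m)$.

Arrange the $v_i$ as rows, padding the shorter ones with blanks. Fewer than $e$ distinct columns occur. Form $u$ by assigning a parameter to each distinct column, in order of first appearance, and then appending new parameters until there are $e$. Let $\sigma_i$ list the $i$-th entries of the distinct columns which appear before position $|v_i|$. The next parameter first occurs at position $|v_i|$, so $u(\sigma_i)=v_i$.
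\end{proof}

The set $\{W(v)\mid v\in A^{<\N}\}$ is a strong subtree, and a strong subtree of height $n$ is a tuple of $\sum_{j<n}|A|^j$ words. This gives $\MT(A)$. The lexicographic order on $2^{<\N}$, with the end of a word ranked between $0$ and $1$, is a copy of $\mathbb Q$, and $v\mapsto W(v)$ preserves it. This gives $\BR(\mathbb Q)$.

\subsection{Free Amalgamation Classes}

Fix $\mathcal F$ and $n$, and let $\K=\K_{\mathcal F}$. Choose $r\ge d$ bounding the sizes of the members of $\mathcal F$. Tuples are injective, types are quantifier-free, and a \emph{fact} is an atomic statement about vertices. Let $T$ bound the number of types of tuples of length at most $r$ over a set of at most $n$ vertices, and put $n'=n+rnT$. We build a system $\mathcal S$ such that $\HJ^{n'}_{k,\ell}(\mathcal S)$ implies $\BR^n_{k,|S_0|\ell}(\K)$.

The idea of making an enumerated structure part of each state comes from \cite{BCDHKNZ,Aranda}. The gadgets below adapt Zucker's way of bounding envelopes \cite{Zucker}.

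An \emph{$x$-structure} is a member of $\Forb(\mathcal F)$ whose domain consists of $[0,x)$ and some further \emph{pending} vertices. Its restriction to $[0,x)$ is its \emph{base}. A \emph{rule} of level $x$ assigns to each $x$-structure $C$ an extension $R(C)\in\Forb(\mathcal F)$ by one new vertex, in such a way that every embedding $C\to C'$ fixing $[0,x)$ extends to an embedding $R(C)\to R(C')$ matching the new vertices. A rule is determined by its values on structures with fewer than $d$ pending vertices, and membership in $\Forb(\mathcal F)$ need only be checked when there are at most $r$. So the rules of level $x$ form a finite set $\mathcal R_x$, primitive recursive in $x$. It contains the rule $R_0$ which adds a disjoint copy of a fixed one-vertex structure.

A move from $x$ to $y$ is a map $w:[x,y)\to\mathcal R_x\cup\{*\}$ taking the value $*$. Let $t(w)$ be the first position where it does so. If $C$ is an $x$-structure and $C^+\in\Forb(\mathcal F)$ extends $C$ by one vertex, let $w[C,C^+]$ be the free amalgam over $C$ of one extension for each $i\in[x,y)$. This extension is $w(i)(C)$ if $w(i)$ is a rule and a copy of $C^+$ if $w(i)=*$, and its new vertex is named $i$. The result is a $y$-structure.

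A state of level $x$ is an $x$-structure $C$ with a distinguished set of $n$ vertices and with at most $n'$ pending vertices, which are listed in order and named by their place in the list. Its ordinary successors under $w$ are the $w[C,R(C)]$ for $R\in\mathcal R_x$, with the same list and distinguished set. If $v$ is the first pending vertex, the special successor is $w[C-v,C]$, with $v$ renamed $t(w)$. If there is no pending vertex, it is $w[C,R_0(C)]$. The Hales--Jewett theorem over the alphabet $\mathcal R_x$ supplies $g$, as in Lemma \ref{lem:cs}.

For a base $B$, let $e_B:B\to\K$ be the embedding which sends each vertex in turn to the least possible image. These embeddings cohere as $B$ is extended. Given $c:[\N]^n\to k$, color a state by $c(e_B[V])$ if its distinguished set $V$ lies in its base $B$, and by $0$ otherwise. This is a coloring of $\mathcal S$. Fix an $(n',\ell)$-solution $w_0,w_1,\dots$, where $w_i$ starts at level $x_i$.

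We enlarge $\K$ to a structure $\K^+$, listing its vertices in stages. At stage $m$, let $P$ be the set listed so far. For each nonempty $Q\subseteq P\cup\{m\}$ with $|Q|\le r$, we add $r$ new copies of $Q$, called \emph{gadgets}. Each is related to the vertices of $\K$ greater than $m$ just as $Q$ is, and takes part in no other true facts. We list these gadgets one after another, and then list $m$. By free amalgamation, all finite substructures of $\K^+$ are in $\Forb(\mathcal F)$.

Let $P_i$ consist of the first $j$ vertices of $\K^+$, where $j$ is the number of active moves before $w_i$. For any $E\in\Forb(\mathcal F)$ extending $\K^+\uh P_i$, we define an $x_i$-structure $\Phi_i(E)$ with pending set $E\setminus P_i$. Let $\Phi_0(E)=E$. Writing $C=\Phi_i(E)$, let
\[\Phi_{i+1}(E)=\begin{cases}w_i[C,R_0(C)]&\text{if $w_i$ is passive},\\ w_i[C-z,C]&\text{if $w_i$ is active and }P_{i+1}=P_i\cup\{z\}.\end{cases}\]
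In the second case we identify $z$ with $t(w_i)$. By induction:
\begin{enumerate}[label=($\Phi$\arabic*)]
\item $E$ is a substructure of $\Phi_i(E)$;
\item an embedding $E\to E'$ fixing $P_i$ extends, by the identity on $[0,x_i)$, to an embedding $\Phi_i(E)\to\Phi_i(E')$.
\end{enumerate}
So the base $B_i$ of $\Phi_i(E)$ does not depend on $E$, and $\bigcup_iB_i$ contains $\K^+$. Let $h:\K\to\K$ be the restriction of $\bigcup_ie_{B_i}$. We show that $h$ is the required embedding.

Let $z\in\K^+$, let $P$ be the set of earlier vertices, and let $V$ be a finite set of later ones. We say that $z$ is \emph{redundant for $V$} if, for every $Q\subseteq P\cup\{z\}$ with $|Q|\le r$, some embedding of $\K^+\uh(Q\cup V)$ into $\K^+\uh(P\cup V)$ is the identity on $V$.

\begin{lemma}\label{lem:rule}
Suppose $w_i$ is active, $P_{i+1}=P_i\cup\{z\}$, and $z$ is redundant for $V$. Let $C^*=\Phi_i(\K^+\uh(P_{i+1}\cup V))$. Then $C^*=R(C^*-z)$ for some rule $R$.
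\end{lemma}
\begin{proof}
Suppose two tuples from $V$ have the same type over $B_i$ in $C^*$. Then they have the same type over $P_i$. By redundancy they have the same type over $P_{i+1}$, since a fact distinguishing them could be copied into $P_i$. By ($\Phi$2) they have the same type over $B_i\cup\{z\}$.

If the base of $C$ is not $B_i$, let $R(C)=R_0(C)$. Otherwise, say that a possibly empty tuple $\bar a$ of pending vertices of $C$ is \emph{matched} with a tuple $\bar v$ from $V$ if the type of $\bar a$ over $B_i$ in $C$ equals that of $\bar v$ in $C^*$. Form $R(C)$ by adding a vertex $z$. A fact involving $z$ whose pending entries are exactly $\bar a$ is copied from $C^*$ if $\bar a$ is matched with some $\bar v$, and is false if $\bar a$ is unmatched. This is well defined by the previous paragraph. It commutes with embeddings, and $R(C^*-z)=C^*$.

It remains to see that $R(C)\in\Forb(\mathcal F)$. Suppose $F\subseteq R(C)$ is a copy of a member of $\mathcal F$. Then $z\in F$. Let $Y$ be the set of pending vertices of $C$ in $F$. Since $F$ is $d$-complete, each nonempty tuple of fewer than $d$ vertices of $Y$ occurs with $z$ in a true fact. It is therefore part of a matched tuple, and so is matched itself.

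Let $E=R(C)\uh(P_{i+1}\cup Y)$. We claim that $E\in\Forb(\mathcal F)$. Otherwise, take a forbidden $F'\subseteq E$, let $Q=F'\setminus Y$, and let $\iota:Q\to P_i$ be given by redundancy. A fact involving $Q$ has fewer than $d$ entries $\bar a$ in $Y$, so $\bar a$ is matched with some $\bar v$. It holds of $(Q,\bar a)$ iff it holds of $(Q,\bar v)$, iff it holds of $(\iota Q,\bar v)$, iff it holds of $(\iota Q,\bar a)$. So $F'$ embeds in $C$, which is impossible.

Thus $\Phi_i(E)$ is defined. It agrees with $R(C)$ on facts with all entries in $Y$, by ($\Phi$1). Any other fact has fewer than $d$ entries $\bar a$ in $Y$, matched with some $\bar v$. The tuples $\bar a$ in $E$ and $\bar v$ in $\K^+$ have the same type over $P_{i+1}$. So by ($\Phi$2) the fact holds in $\Phi_i(E)$ iff it holds of $\bar v$ in $C^*$, that is, iff it holds in $R(C)$. Hence $F\subseteq\Phi_i(E)\in\Forb(\mathcal F)$, a contradiction.
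\end{proof}

\begin{lemma}
Every set $V_0$ of $n$ vertices of $\K$ is contained in a set $U\subseteq\K^+$, with the same last vertex and with $|U|\le n'$, such that each $z\notin U$ before that vertex is redundant for the part of $U$ after $z$.
\end{lemma}
\begin{proof}
First, a vertex $m$ of $\K$ is redundant for any finite set of later vertices of $\K$. Indeed, given $Q\ni m$, let $Q_1$ be its part in the gadgets of stage $m$, and let $Q_0=Q\setminus Q_1$. One of the $r$ gadgets copying $Q_0$ at stage $m$ misses $Q_1$. No true fact links $Q_1$ to $Q_0$ or to this gadget, so we may replace $Q_0$ by the gadget.

Suppose $z\notin V_0$ precedes $\max V_0$ and is not redundant for the part $V$ of $V_0$ after $z$. Then some type of a tuple of length at most $r$ over $V$ is first realized when $z$ is listed. There are $n$ possibilities for $V$, so there are at most $nT$ such $z$, and all lie in gadgets. Let $U$ be the union of $V_0$ and these gadgets. If $z\notin U$, then the part of $U$ after $z$ consists of the part of $V_0$ after $z$ and some entire later gadgets. No true fact links those gadgets to $z$ or to earlier vertices, so they do not affect redundancy.
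\end{proof}

Given $V_0$, take this $U$, and consider the states $\Phi_i(\K^+\uh(P_i\cup U))$, with distinguished set $V_0$, up to the first $i$ with $U\subseteq P_i$. They form a run. The step at a passive move is ordinary. The step at an active move is special if the vertex it places is in $U$, and is otherwise ordinary by Lemma \ref{lem:rule}. There are at most $n'$ special steps, and the last state has color $c(h[V_0])$. So $c(h[V_0])$ takes at most $|S_0|\ell$ values. This completes the proof of Theorem \ref{thm:implication}.

\subsection{A Lower Bound}

The argument is in the spirit of the proof by Conidis and Slaman \cite{ConidisSlaman} that the rainbow Ramsey theorem for pairs implies the $\Sigma_2$ cardinality scheme.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\sigma_m$ say: if $I\Sigma_m$ holds, then for every $a$ some number is not the output of any program $e<a$ with oracle $\emptyset^{(m)}$ and input $0$. The theory $I\Sigma_m$ is axiomatized by one $\Pi_{m+2}$ sentence, so $\sigma_m$ is $\Pi_{m+3}$. Take a model of $\mathsf{PA}$ with a nonstandard $\Sigma_{m+1}$-definable element. Its $\Sigma_{m+1}$-definable elements form a $\Sigma_{m+1}$-elementary submodel satisfying $I\Sigma_m$ \cite[Section IV.1]{HP}. There every number is the output of a standard program, so $\sigma_m$ fails.

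Now work in $\RCAo$, and suppose $\sigma_m$ fails at $a$. We define a primitive recursive function $f_0(y,z,\xi)$. Run the programs $e<a$ for $z$ steps with the finite oracle $\xi$. For those $e$ which output the code of a set $D_e$ of size $a+1$, greedily choose distinct $y_e\in D_e$. Let $f_0(y_e,z,\xi)=\min(D_e\setminus\{y_e\})$, and let all other values be $0$.

By $I\Sigma_m$, the initial segments of $\emptyset^{(j)}$ are coded for $j\le m$, and each is enumerated from $\emptyset^{(j-1)}$ in bounded time. So there is a primitive recursive $\pi$ with $\lim_{s_1}\cdots\lim_{s_m}\pi(z,\bar s)=\emptyset^{(m)}\uh z$. Let $f(y,z,\bar s)=f_0(y,z,\pi(z,\bar s))$.

Let $H$ be infinite. The set $D$ of its first $a+1$ elements is output by some $e<a$. Choose $z\in H$ above $D$ and above the time and use of this computation, and then $s_1<\dots<s_m$ in $H$, above $z$, with $\pi(z,\bar s)=\emptyset^{(m)}\uh z$. Then $f(y_e,z,\bar s)\in D\setminus\{y_e\}$, so $H$ is not free.
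\end{proof}

\section{Conservativity}

In this section we prove Theorem \ref{thm:main} and Corollary \ref{cor:main}. Until the last subsection we fix a system and a number $n\ge1$, and all runs have at most $n$ special steps.

\subsection{Motivation}

To preserve $B\Sigma^0_2$ we control the first jump of the solution, deciding many $\Sigma_1$ statements at a time, as in \cite{CSY,Patey}. Ordinarily one does this with a finite stem and an infinite reservoir, and forces a negative answer by making the reservoir homogeneous for a coloring found by compactness \cite{SS95,CJS}. In higher dimensions this is the obstacle: finding the new reservoir is another Ramsey problem, and its solutions are too complicated.

We will have no reservoirs. Instead we build finite solutions $\rho_0\rho_1\cdots\rho_{j-1}$ from the top down. Once the tail $\tau=\rho_{i+1}\cdots\rho_{j-1}$ is chosen, we look for a $\rho_i$ which \emph{absorbs} it, in the sense that each $\Sigma_1$ statement in a given finite list which holds with $\rho_i\tau$ already holds with $\rho_i$. The main lemma says that, for most tails, many such $\rho_i$ exist below a bound which does not depend on the tail. Because of this bound, compactness turns the finite solutions into an infinite one.

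The price is that $\rho_i$ has to imitate its tail many times over, so it uses more colors than the tail does. The allowance of colors must therefore decrease as $i$ increases, which is impossible along $\N$. But when $I\Sigma^0_2$ fails, there is a cofinal sequence with fewer than $c$ terms, for some $c$, and we can count down from $c$. The result resembles Prikry's theorem that a singular limit of measurable cardinals is J\'onsson \cite{Prikry}.

\subsection{Large Families}

\begin{definition}
A \emph{$D$-labelled block} is a block together with a map from its possible traces to a set of at most $D$ \emph{labels}, which we code by numbers below $D$. A labelled block from $x$ to $y$ is \emph{homogeneous} for $f:S_y\to k$ if the value of $f$ on the last state of a run depends only on its first state and the label of its trace.

A family of $D$-labelled blocks from $x$ to $y$ is \emph{$k$-large} if, for every $f:S_y\to k$, some member is homogeneous for $f$.
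\end{definition}

Largeness is a decidable property of a finite object. If $y\ge g(x,k)$, then the single active moves from $x$ to $y$, with different labels on their two traces, form a $k$-large family. So do the single passive moves.

The next lemma uses the backward induction familiar from proofs of the Graham--Rothschild theorem. Note that $\rho_m$ is made homogeneous for a coloring which depends on the block that comes after it.

\begin{lemma}[$\RCAo$]\label{lem:concat}
There are $N$ and $K$, primitive recursive in $n,s,k,D,b$, with the following property. Let $x_0<\dots<x_N$ with $|S_{x_0}|\le s$. For $i<N$, let $\mathcal T_i$ be a $K$-large family of $D$-labelled blocks from $x_i$ to $x_{i+1}$, and let $f_\tau:S_{x_i}\to k$ be given for each $\tau\in\mathcal T_i$. Let $f_N:S_{x_N}\to k$. Then there are $\tau_i\in\mathcal T_i$ and $H\subseteq[1,N)$ with $|H|=b$ such that $\rho_m$ is homogeneous for $f_m$ for all $m\in H\cup\{N\}$, where:
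\begin{itemize}
\item $f_m=f_{\tau_m}$ for $m<N$;
\item $\rho_m$ is $\tau_0\cdots\tau_{m-1}$ with all moves of $\tau_i$ made passive for $i\notin H$;
\item a trace of $\rho_m$ is labelled by the sequence of labels of its nonempty intersections with the $\tau_i$.
\end{itemize}
In particular $\rho_m$ is $(D+1)^n$-labelled, whatever $b$ is.
\end{lemma}
\begin{proof}
Choose $N$ so that any $2n+2$ colorings of subsets of $[1,N)$, each of a fixed size at most $n+1$ and each with $k^{sD^n}$ colors, have a common homogeneous set of size $b$. Let $K=k^{ND^N}$.

We choose $\tau_{N-1},\dots,\tau_0$ in that order. Along with them we define maps $\Gamma_{i,m}:S_{x_i}\times D^{[i,m)}\to k$, for $i\le m\le N$, such that a run from $p$ through $\tau_i\cdots\tau_{m-1}$ whose parts have labels $\bar l$ ends in a state where $f_m$ has the value $\Gamma_{i,m}(p,\bar l)$. We set $\Gamma_{m,m}=f_m$ as soon as $f_m$ is known. Given $\Gamma_{i+1,m}$ for all $m>i$, color $p'\in S_{x_{i+1}}$ by the table $(\Gamma_{i+1,m}(p',\cdot))_{m>i}$. There are at most $K$ tables, so some $\tau_i\in\mathcal T_i$ is homogeneous. The table reached through $\tau_i$ then depends only on the first state and the label, and this defines $\Gamma_{i,m}$. Unused labels get the value $0$.

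For $j\le n$ and $1\le i_1<\dots<i_j<m\le N$, consider the map
\[(p,l_1,\dots,l_j)\mapsto\Gamma_{0,m}(p,\bar l),\]
where $\bar l$ has $l_1,\dots,l_j$ in places $i_1,\dots,i_j$, and in each other place $i$ has the label of the empty trace of $\tau_i$. Use this map as the color of $\{i_1,\dots,i_j,m\}$ when $m<N$, and, in a separate coloring, as the color of $\{i_1,\dots,i_j\}$ when $m=N$. Let $H$ be homogeneous for all these colorings. A run through $\rho_m$ takes its special steps in some $\tau_{i_1},\dots,\tau_{i_j}$ with indices in $H$. For $m\in H\cup\{N\}$, its final color therefore depends only on $p$ and $(l_1,\dots,l_j)$.
\end{proof}

\subsection{Absorption}

A \emph{weight at $a$} is a function $\wt$ from the finite blocks starting at level $a$ into some $[0,b)$, such that $\wt(\rho)\le\wt(\rho\tau)$ for all $\rho,\tau$. Weights ignore labels.

\begin{lemma}[$\RCAo$]\label{lem:absorb}
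Let $\wt$ be a weight at $a$, and let $k,D$ be given. There are arbitrarily large $x>a$ for which, for some $K$, the following holds.
\begin{quote}
$(\ast)$ Let $y>x$, and let $\mathcal T$ be a $K$-large family of $D$-labelled blocks from $x$ to $y$. Consider the blocks $\rho\tau$ where $\rho$ goes from $a$ to $x$, $\tau\in\mathcal T$, and $\wt(\rho\tau)=\wt(\rho)$. The family of all $(D+1)^{n+1}$-labellings of these blocks is $k$-large.
\end{quote}
\end{lemma}
\begin{proof}
Let $\wt$ take values below $b$. Take $N$ and $K_0$ from Lemma \ref{lem:concat}, applied with $|S_a|,k^D,D,b$. Call a $D$-labelled block $\tau$ from $x$ to $y$ \emph{bad} if the family of $(D+1)^n$-labelled blocks $\rho$ from $a$ to $x$ with $\wt(\rho\tau)=\wt(\rho)$ is not $k^D$-large. In that case fix the least $f_\tau:S_x\to k^D$ for which no such $\rho$ is homogeneous.

We claim that there are arbitrarily large $x$ such that, for every $y>x$, the bad blocks from $x$ to $y$ do not form a $K_0$-large family. Suppose not. Then from each sufficiently large $x$ we can compute a $y$ for which they do. Let $x_0=a$, take $x_1\ge g(a,K_0)$ sufficiently large, and let $\mathcal T_0$ consist of the single passive moves from $x_0$ to $x_1$. By $I\Sigma^0_1$ there are $x_1<\dots<x_N$ such that, for $1\le i<N$, the family $\mathcal T_i$ of bad blocks from $x_i$ to $x_{i+1}$ is $K_0$-large.

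Apply Lemma \ref{lem:concat} with the colorings $f_\tau$, taking the colorings not yet specified to be constant. We get blocks $\tau_i$ and a set $H=\{m_1<\dots<m_b\}$. For $m\in H$ the block $\rho_m$ is homogeneous for $f_{\tau_m}$, so $\wt(\rho_m\tau_m)>\wt(\rho_m)$. Since $\rho_{m_{j+1}}$ extends $\rho_{m_j}\tau_{m_j}$, it follows that $\wt(\rho_{m_b}\tau_{m_b})\ge b$. This contradiction proves the claim.

Take $x$ as in the claim, and let $K=K_0k$. Let $\mathcal T$ be as in $(\ast)$, and let $f:S_y\to k$. Choose $f':S_y\to K_0$ for which no bad block from $x$ to $y$ is homogeneous, and choose $\tau\in\mathcal T$ homogeneous for the pair $(f,f')$. Then $\tau$ is not bad. Moreover, there is a $\Gamma:S_x\times D\to k$ giving the final value of $f$ on a run through $\tau$ in terms of its first state and label.

Color $p\in S_x$ by $\Gamma(p,\cdot)$. This uses $k^D$ colors. Since $\tau$ is not bad, there is a homogeneous $(D+1)^n$-labelled $\rho$ with $\wt(\rho\tau)=\wt(\rho)$. Label each trace of $\rho\tau$ by the pair of labels of its two parts. Then $\rho\tau$ is homogeneous for $f$, and it has at most $(D+1)^nD$ labels.
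\end{proof}

Note that $(\ast)$ is a $\Pi^0_1$ property.

\subsection{Controlling the Jump}

Recall that $\mathsf{RCA}^*_0$ is $\RCAo$ with $\Delta^0_1$ induction and exponentiation in place of $I\Sigma^0_1$, and that it proves $B\Sigma^0_1$. We need the following facts about a countable $(M,X)\models B\Sigma^0_2$. They are collected in \cite{FKWY,Patey}.
\begin{enumerate}[label=(F\arabic*)]
\item The $\Delta_2(X)$ sets form a model of $\mathsf{RCA}^*_0$. If $I\Sigma_2(X)$ fails, then there are $c\in M$ and an unbounded $\Delta_2(X)$ set $Z$ such that $|Z\cap[0,x)|<c$ for all $x$. We call such a set \emph{$c$-short}.
\item (Simpson and Smith \cite{SS86}) An infinite binary tree in a countable model of $\mathsf{RCA}^*_0$ has a path in an extension which satisfies $\mathsf{RCA}^*_0$ and has the same first-order part.
\item If $Y$ and its jump $Y'$ belong to a model of $\mathsf{RCA}^*_0$ over $M$, then $(M,Y)\models I\Sigma^0_1+B\Sigma^0_2$.
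\item (H\'ajek \cite{Hajek}) Every infinite $\Delta_1(X)$ binary tree has a path $G$ with $(M,X\oplus G)\models B\Sigma^0_2$.
\end{enumerate}

Given $c$, define $D_c=2$ and $D_i=(D_{i+1}+1)^{n+1}$ for $i<c$. Let $\ell(n,c)=D_0$.

\begin{theorem}\label{thm:step}
Let $(M,X)\models B\Sigma^0_2$ be countable, with a $c$-short $\Delta_2(X)$ set $Z$. Let $1\le n,k\in M$, and let $\chi$ be a $k$-coloring of a system, both $\Delta_1(X)$. Then $\chi$ has an $(n,\ell(n,c))$-solution $G$ with $(M,X\oplus G)\models B\Sigma^0_2$.
\end{theorem}
\begin{proof}
Fix an increasing $\Delta_1(X)$ function $\beta$ with $\beta(0)=0$, and a coding of the active and passive moves ending at level $y$ by distinct numbers in $[\beta(y-1),\beta(y))$. We identify a block from $0$ to $y$ with the characteristic string, of length $\beta(y)$, of its set of moves. Extension of blocks is then extension of strings. Say that $e$ \emph{halts on} a string $\sigma$ if the $e$-th machine with oracle $X\oplus\sigma$ halts on input $e$, with time and use below $|\sigma|$.

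For $\rho$ starting at $a$, let $\wt_a(\rho)$ be the number of pairs $(\sigma,e)$ such that $\sigma$ is a block from $0$ to $a$, $e\le a$, and $e$ halts on $\sigma\rho$, increased by $1$ if $\rho$ has an active move. This is a weight at $a$. Each thing it counts persists under extension. So if $\wt_a(\rho\tau)=\wt_a(\rho)$, then $\rho\tau$ and $\rho$ agree on each of them.

Let $\mathcal W$ be the model of $\Delta_2(X)$ sets. We define a sequence by recursion in $\mathcal W$. Let $(a_0,k_0)=(0,k)$. Given $(a_i,k_i)$ with $i<c$, let $(a_{i+1},k_{i+1})$ be the least pair $(x,K)$ such that $x>k_i$, the interval $[a_i,x)$ meets $Z$, and $(\ast)$ holds for $\wt_{a_i}$, $k_i$ and $D_{i+1}$. Such a pair exists by Lemma \ref{lem:absorb}, and the condition is decidable in $\mathcal W$.

Let $J$ be the set of $j$ for which this recursion is carried out up to $j$ by an $M$-finite sequence. If $j\in J$, then $Z$ has at least $j$ elements below $a_j$. So $j<c$, and hence $j+1\in J$. Thus $J$ is a proper cut. The $a_j$ are unbounded in $M$. Otherwise the $k_j$ would be bounded too, so $J$ would be defined by a bounded search and would belong to $\mathcal W$, contradicting $\Delta^0_1$ induction.

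For $j\in J$, call a block \emph{$j$-good} if it has the form $\rho_0\cdots\rho_{j-1}$, with $\rho_i$ going from $a_i$ to $a_{i+1}$, and:
\begin{enumerate}
\item each $\rho_i$ has an active move;
\item $\wt_{a_i}(\rho_i\cdots\rho_{j-1})=\wt_{a_i}(\rho_i)$ for each $i<j$;
\item for each $p\in S_0$, the states on runs from $p$ receive at most $D_0$ colors.
\end{enumerate}
For $i<j$, the part of a $j$-good block below level $a_i$ is $i$-good.

We show that $j$-good blocks exist. Let $y=g(a_j,k_j)$. For $i\le j$, let $\mathcal T_i$ consist of all $D_i$-labellings of blocks $\rho_i\cdots\rho_{j-1}\mu$, where $\rho_t$ goes from $a_t$ to $a_{t+1}$, $\mu$ is an active move from $a_j$ to $y$, and
\[\wt_{a_t}(\rho_t\cdots\rho_{j-1}\mu)=\wt_{a_t}(\rho_t)\qquad(i\le t<j).\]
The family $\mathcal T_j$ is $k_j$-large. By $(\ast)$, if $\mathcal T_{i+1}$ is $k_{i+1}$-large then $\mathcal T_i$ is $k_i$-large. These are $\Delta_1(X)$ statements about $M$-finite data, so by induction $\mathcal T_0$ is $k$-large. Choose a member $\rho_0\cdots\rho_{j-1}\mu$ homogeneous for $\chi\uh S_y$. Then (2) holds by monotonicity, and (1) holds because $\mu$ is active. Any partial run can be completed by ordinary steps without changing its color, so (3) holds as well.

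Let $U$ be the set of binary strings $\sigma$ which are initial segments of a $j$-good block, where $j$ is least with $\beta(a_j)\ge|\sigma|$. Such a $j$ can always be found, so $U\in\mathcal W$. By what we have shown, $U$ is an infinite tree. By (F2) it has a path $G$ in a model $\mathcal W'\supseteq\mathcal W$ of $\mathsf{RCA}^*_0$. For each $j\in J$, $G\uh\beta(a_j)$ is $j$-good.

Given $e$, find $i\in J$ with $e\le a_i$. If $e\in(X\oplus G)'$, then $e$ halts on $G\uh\beta(a_j)$ for some $j>i$. By (2), applied to the pair $(G\uh\beta(a_i),e)$, it already halts on $G\uh\beta(a_{i+1})$. Hence $(X\oplus G)'\in\mathcal W'$, and $(M,X\oplus G)\models I\Sigma^0_1+B\Sigma^0_2$ by (F3). In this model the moves of $G$ can be enumerated in order, and by (1) and (3) they form an $(n,D_0)$-solution.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi$ be arithmetical, and suppose $\exists X\phi(X)$ holds in a countable model of $\RCAo+B\Sigma^0_2+\neg I\Sigma^0_2$ with first-order part $M$. Let $X_0$ be the join of a witness and a set for which $I\Sigma_2$ fails. By (F1) there is a $c$-short $\Delta_2(X_0)$ set $Z$.

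Using Theorem \ref{thm:step} and (F4), we build sets $X_{i+1}=X_i\oplus G_i$, for $i\in\omega$, with $(M,X_i)\models B\Sigma^0_2$. We arrange that every infinite binary tree which is $\Delta_1$ in some $X_i$ eventually gets a path, and that every such coloring of such a system eventually gets an $(n,\ell(n,c))$-solution for each $n\in M$. The same $Z$ and $c$ serve at every stage. The sets which are $\Delta_1$ in some $X_i$ form a model of $\WKLo+\HJ+B\Sigma^0_2+\neg I\Sigma^0_2+\exists X\phi(X)$. By Theorem \ref{thm:implication} it satisfies $\FD$.
\end{proof}

For the corollary we need a standard cut construction; compare \cite[Section IV.1]{HP} and \cite{KKY}.

\begin{lemma}\label{lem:cut}
Let $m\ge2$, let $(M,X)\models I\Sigma^0_m$ be nonstandard, and let $\psi(a,X)$ be a true $\Pi^0_{m+1}$ statement. There is a cut $I\ni a$ such that $(I,X\cap I)\models B\Sigma^0_m+\neg I\Sigma^0_m+\psi(a,X\cap I)$.
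\end{lemma}
\begin{proof}
Write $\psi$ as $\forall u\exists w\,\eta$ with $\eta\in\Pi_{m-1}$. Let $F(x)$ be the least $y>2^x$ such that each true $\Sigma_{m-1}(X)$ statement with code at most $x$ has a witness below $y$, and $\forall u\le x\,\exists w<y\,\eta$. The function $F$ is total, and its graph is built from $\Sigma_{m-1}$ formulas by connectives and bounded quantifiers. Fix a nonstandard $a'\ge a$, and let $I=\sup_{i\in\omega}F^i(a')$. By $I\Sigma^0_m$ the value $F^{a'}(a')$ exists, so $I$ is proper. By construction $I$ is $\Sigma_{m-1}$-elementary and satisfies $\psi$.

If $I\models\forall u<b\,\exists w\,\zeta$ with $\zeta\in\Pi_{m-1}$, then every element of $M\setminus I$ bounds a set of witnesses, so the least bound lies in $I$. Thus $I$ satisfies $B\Sigma^0_m$. Finally, $F$ is absolute between $I$ and $M$, so in $I$ the $\Sigma_m$ formula ``$F^i(a')$ exists'' defines $\omega$.
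\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Suppose an arithmetical $\phi(X)$ holds in a model of $\RCAo+\IB$. Either that model satisfies $B\Sigma^0_m+\neg I\Sigma^0_m$ for some $m\ge2$, or it satisfies every $I\Sigma^0_m$. In the second case we pass to a nonstandard elementary extension and apply Lemma \ref{lem:cut} with $m$ large. In either case we obtain $(M,Y)\models B\Sigma^0_m+\neg I\Sigma^0_m$ in which $Y$ computes a witness to $\phi$. By Post's theorem, $(M,Y^{(m-2)})\models B\Sigma^0_2+\neg I\Sigma^0_2$. Now apply Theorem \ref{thm:main}, noting that $B\Sigma^0_2+\neg I\Sigma^0_2$ implies $\IB$.

(2) Suppose $(M,X)\models B\Sigma^0_2+\psi(a,X)$ with $\psi\in\Pi^0_3$ and $M$ nonstandard. By Lemma \ref{lem:cut} with $m=2$, we may assume that $I\Sigma^0_2$ fails, and then Theorem \ref{thm:main} applies. The remaining claims follow from the $\tilde\Pi^0_3$-conservativity of $B\Sigma^0_2$ over $\RCAo$ and the $\Pi^0_2$-conservativity of $\RCAo$ over $\mathsf{PRA}$ (see \cite{HP,PY}).
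\end{proof}

\section{Finitary Conservation}

In this section we prove Theorem \ref{thm:finitary}. We use the indicator method of \cite{PY,TY}, with the notion of largeness from \cite{LPY}. The new ingredient is again Lemma \ref{lem:concat}.

Call a system \emph{primitive recursive} if its data are given by standard primitive recursive functions and $I\Sigma_1$ proves that it is a system. By Theorem \ref{thm:implication}, it suffices to prove the following.

\begin{theorem}\label{thm:finHJ}
The theory consisting of $\WKLo+\RT^2_2$ and all the sentences $\HJ^n_{k,n^n+1}(\mathcal S)$, for $1\le n,k\in\omega$ and $\mathcal S$ primitive recursive, is $\tilde\Pi^0_4$-conservative over $\RCAo+B\Sigma^0_2$.
\end{theorem}

Throughout the section we fix a countable nonstandard $(M,X)\models B\Sigma^0_2$ satisfying $\forall x\exists y\forall z\,\theta(x,y,z)$, where $\theta$ is $\Delta_0$ with parameters $a$ and $X$. We must find a model of the theory in which this $\Pi^0_3$ statement remains true.

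\subsection{Largeness}

\begin{definition}[\cite{LPY}]
Nonempty finite sets $E<E'$ are \emph{apart} if
\[\forall x<\max E\ \exists y<\min E'\ \forall z<\max E'\ \theta(x,y,z).\]
Every nonempty finite set is \emph{$\omega^0$-large$(\theta)$}. A finite set $Z$ is \emph{$\omega^{r+1}$-large$(\theta)$} if $Z\setminus\{\min Z\}$ contains $\min Z$ pairwise apart $\omega^r$-large$(\theta)$ sets.
\end{definition}

We consider only sets with minimum at least $3$, and we omit $\theta$ from the notation. Largeness passes to supersets, and apartness to nonempty subsets. Call an $M$-finite set $Z$ \emph{sparse} if $\min Z$ is nonstandard and $F(z)<z'$ whenever $z<z'$ are in $Z$ and $F$ is a standard primitive recursive function. We use three results of Le Hou\'erou, Patey and Yokoyama \cite{LPY}.
\begin{enumerate}[label=(L\arabic*)]
\item For $r\in\omega$, every unbounded $\Delta_1(X)$ set has an $\omega^r$-large subset.
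\item If $Z$ is sparse and $\omega^{2r}$-large, then every $M$-finite $f:Z\to\min Z$ is constant on an $\omega^r$-large subset.
\item There is a primitive recursive $h$ such that, if $Z$ is sparse and $\omega^{h(r)}$-large, then every $M$-finite $f:[Z]^2\to2$ has an $\omega^r$-large homogeneous set.
\end{enumerate}

Call $Z$ \emph{huge} if it is sparse and $\omega^r$-large for some nonstandard $r$. There is a huge set above $a$. To see this, let $F_j$ be the $j$-th branch of the Ackermann function. For each standard $r$, (L1) gives an $\omega^r$-large set above $a+r+3$ in which $z<z'$ implies $F_j(z)<z'$ for all $j\le r$. Now apply $\Sigma_1$ overspill.

The combinatorial statement we need is the following.

\begin{theorem}\label{thm:calc}
Let $\mathcal S$ be primitive recursive, let $1\le n,k\in\omega$, let $Z$ be huge, and let $\chi$ be an $M$-finite $k$-coloring of $\mathcal S$ up to level $\max Z$. There is a block from $0$ to $\max Z$ such that:
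\begin{itemize}
\item the starting levels of its active moves form a huge subset of $Z$;
\item for each $p\in S_0$, the states on runs from $p$ with at most $n$ special steps receive at most $n^n+1$ colors.
\end{itemize}
\end{theorem}

We prove this in Subsection \ref{sec:calc}.

\subsection{Conservation proof}

\begin{proof}[Proof of Theorem \ref{thm:finHJ}]
We build huge sets $Z_0\supseteq Z_1\supseteq\cdots$ above $a$, attending infinitely often to each of the following countably many tasks.
\begin{enumerate}
\item Choose huge sets $E<E'$ in $Z_i$ which are apart, and let $Z_{i+1}=E'$.
\item Given an $M$-finite function $f$ on $[0,\max Z_0]$, if its values are below $\min Z_i$, use (L2) to make $f$ constant on $Z_{i+1}$.
\item Given an $M$-finite $2$-coloring of pairs from $[0,\max Z_0]$, use (L3) to make $Z_{i+1}$ homogeneous.
\item Given $\mathcal S$, $n$, $k$ and an $M$-finite map $\chi$ from the states of level at most $\max Z_0$ to $k$, use (L2) to find a huge $Z\subseteq Z_i$ on which the statement ``$\chi$ is a coloring of $\mathcal S$ up to level $z$'' has a constant truth value. If it is false, let $Z_{i+1}=Z$. If it is true, apply Theorem \ref{thm:calc} and let $Z_{i+1}$ be the set of starting levels of the active moves.
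\end{enumerate}

Let $I=\sup_i\min Z_i$. Each $Z_i\cap I$ is unbounded in $I$, and each $\max Z_i$ lies above $I$. If $E$ is $M$-finite and $|E|\in I$, then task (2) for $f(z)=|E\cap[0,z)|$ shows that $E\cap I$ is bounded in $I$. So $I$ is semi-regular, and $(I,\Cod(M/I))\models\WKLo$ \cite{KP}. Task (3) gives $\RT^2_2$. After task (1), every $x<\min Z_i$ has a $y<\min Z_{i+1}$ with $\theta(x,y,z)$ for all $z\in I$. So $\forall x\exists y\forall z\,\theta$ holds in $I$.

The cut $I$ is closed under primitive recursive functions, so $\mathcal S$ in the sense of $I$ is the part of $\mathcal S$ with levels in $I$. A $k$-coloring of it in $\Cod(M/I)$ is the restriction of some $\chi$ as in task (4). The statement considered there is true at $\min Z\in I$, so Theorem \ref{thm:calc} was applied. The part of the resulting block lying in $I$ belongs to $\Cod(M/I)$ and has unboundedly many active moves. It is an $(n,n^n+1)$-solution.
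\end{proof}

\subsection{Calculation for nested sets}\label{sec:calc}

We iterate the grouping idea of \cite{PY}, keeping track of the depth at which two points are separated.

\begin{definition}
Let $x\ge2$. A singleton is \emph{$0$-nested above $x$}. A set is \emph{$(r+1)$-nested above $x$} if it is given as a union of pairwise apart \emph{pieces} $E_1<\dots<E_b$ with $b\ge x$, where $E_1$ is $r$-nested above $x$ and each $E_{i+1}$ is $r$-nested above $\max E_i$.

For points $e<e'$ of such a set, let $\gamma(e,e')=r+1$ if they lie in different pieces, and otherwise compute $\gamma(e,e')$ in their common piece. The \emph{shape} of $\{e_1<\dots<e_j\}$ is $(j;\gamma(e_1,e_2),\dots,\gamma(e_{j-1},e_j))$.
\end{definition}

A set nested above $x$ is also nested above any $x'$ with $2\le x'\le x$. In an $r$-nested set, the subsets of size at most $n$ have at most $(r+2)^n$ shapes.

\begin{lemma}\label{lem:nested}
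Let $r,R\in\omega$.
\begin{enumerate}
\item A $(2r+1)$-nested set is $\omega^r$-large.
\item If $E$ is $R$-nested above $x$ and $L\subseteq[1,R]$, then $E$ has a subset which is $|L|$-nested above $x$ and on which the function $\gamma$ of $E$ takes values only in $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is clear for $r=0$. If $E$ is $(2r+3)$-nested, then $E_2$ has at least $\max E_1$ pairwise apart $(2r+1)$-nested pieces. So, by induction, $\{\max E_1\}\cup E_2$ is $\omega^{r+1}$-large.

(2) We use induction on $R$. If $R\notin L$, apply the induction hypothesis to $E_1$ and $L$. If $R\in L$, apply it to each piece and $L\setminus\{R\}$, and take the union.
\end{proof}

Fix $\mathcal S$ and $n$. If the starting levels of the active moves of a block form a nested set, we may label each trace by the shape of its set of starting levels.

\begin{lemma}\label{lem:shapes}
Let $r\in\omega$, let $Z$ be $\omega^{2r}$-large with minimum $x$, and let $y>\max Z$ with $Z\cup\{y\}$ sparse. Consider the blocks from $x$ to $y$ whose active moves start at the points of a subset of $Z$ which is $r$-nested above $x$. Labelled by shapes, they form an $x$-large family.
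\end{lemma}
\begin{proof}
For $r=0$, the single active moves suffice, since $y\ge g(x,x)$.

Suppose $Z$ is $\omega^{2r+2}$-large, and let $f:S_y\to x$. Take $N$ and $K$ from Lemma \ref{lem:concat} with $s=|S_x|$, $k=b=x$ and $D=(r+2)^n$. By sparseness, every element of $Z\setminus\{x\}$ exceeds $N$, $K$ and $g(x,K)$. Since $Z\setminus\{x\}$ contains an $\omega^{2r+1}$-large set, it contains pairwise apart $\omega^{2r}$-large sets $Z_1<\dots<Z_{N-1}$.

Let $x_0=x$, $x_i=\min Z_i$ and $x_N=y$. Let $\mathcal T_0$ consist of the single passive moves from $x_0$ to $x_1$. For $1\le i<N$, let $\mathcal T_i$ be the family given by the induction hypothesis for $Z_i$ and $x_{i+1}$. All of these are $K$-large. Lemma \ref{lem:concat}, with $f_N=f$ and the $f_\tau$ constant, gives a block $\rho_N$ homogeneous for $f$.

The active moves of $\rho_N$ come from $x$ of the blocks $\tau_i$, so their starting levels are $(r+1)$-nested above $x$. The label of a trace of $\rho_N$ is recovered from its shape by cutting at the entries equal to $r+1$. So $\rho_N$ is still homogeneous when labelled by shapes.
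\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calc}]
By overspill, it suffices to find, for each standard $r$, such a block with an $\omega^r$-large set of starting levels. Choose $R\in\omega$ large in terms of $r,n,k$ and $|S_0|$. Apply Lemma \ref{lem:shapes} to an $\omega^{2R}$-large subset of $Z\setminus\{\max Z\}$, with minimum $x$, and to $y=\max Z$. We obtain a block $\tau$ with an $R$-nested set $E$ of starting levels, such that the final color of a run from $s\in S_x$ is a function $\Gamma(s,\cdot)$ of its shape.

There are only standardly many possible functions $\Gamma(s,\cdot)$, and $x$ is nonstandard. So there is a passive move $\mu$ from $0$ to $x$ with $s\mapsto\Gamma(s,\cdot)$ constant on each $\mu^0(p)$. The final color of a run through $\mu\tau$ then depends only on its first state $p\in S_0$ and its shape $(j;\gamma_1,\dots,\gamma_{j-1})$.

By the finite Ramsey theorem and the choice of $R$, there is an $L\subseteq[1,R]$ of size $2r+1$ such that, when all the $\gamma_i$ lie in $L$, this color depends only on $p$, $j$, and the equalities and order relations among the $\gamma_i$. For each $p$ this leaves at most $1+\sum_{j=1}^n(j-1)^{j-1}\le n^n+1$ colors. By Lemma \ref{lem:nested}, $E$ has an $\omega^r$-large subset on which $\gamma$ takes values in $L$. Make every move which does not start in this subset passive. Since partial runs can be completed by ordinary steps without changing color, the resulting block is as required.
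\end{proof}

\section{Questions}

Corollary \ref{cor:main} and Theorem \ref{thm:lower} bound the first-order part of $\FD$ from both sides, but they do not axiomatize it.

\begin{question}
Is there a natural axiomatization of the first-order consequences of $\RCAo+\FD$, or of $\RCAo+\forall n\,\FS^n$?
\end{question}

Our construction controls only the first jump. In proving Corollary \ref{cor:main} we gave up the higher collection axioms of the ground model, by adding one of its jumps as a set.

\begin{question}
For $m\ge3$, is $\RCAo+\FD+B\Sigma^0_m+\neg I\Sigma^0_m$ a $\Pi^1_1$-conservative extension of $\RCAo+B\Sigma^0_m+\neg I\Sigma^0_m$?
\end{question}

Finally, the usual proofs of infinite partition theorems use the fact that a subspace of a subspace is again a subspace. Our systems have no such axiom, and the conservation proof never needed one.

\begin{question}
Is $\HJ$ true in the standard model?
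\end{question}

\end{document}
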